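# Topological polarization from a finite product of projections

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Nittis and Lein showed that the King-Smith–Vanderbilt polarization defines a homomorphism on the fundamental group of the gapped parameter space, and they computed it for strained graphene. We derive these results from one exact formula: the polarization of a loop is the winding number of a finite product of its Fermi projections. The formula holds with disorder, and its proof uses the Leibniz rule, cyclicity of the trace and the Neumann series. No hypothesis on the parameter space is needed. We also prove integrality directly for periodic, weakly disordered and Anderson models, and show that it fails for general ergodic disorder in dimension at least two.

## 1. Introduction

### Setting

We use the setting of [DL]. Let $\mathbb Z^d$ act by homeomorphisms $T^n$ on a compact Hausdorff space $\Omega$, preserving a probability measure $\mu$. A *finite-range element* is a family $a=(a_\omega)$ of operators on $\ell^2(\mathbb Z^d,\mathbb C^r)$ whose matrix blocks $a_\omega(x,y)$ are continuous in $\omega$, vanish for $|x-y|$ above some bound, and satisfy
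$$a_{T^n\omega}(x+n,y+n)=a_\omega(x,y).$$
Define
$$\tau(a)=\int\operatorname{tr}a_\omega(0,0)\,d\mu,\qquad (\nabla_ja)_\omega(x,y)=i(y_j-x_j)\,a_\omega(x,y).$$
The shifts $(s_j\psi)(x)=\psi(x-\mathbf e_j)$ satisfy $\nabla_ls_j=-i\delta_{lj}s_j$.

Let $\mathcal A$ be the $C^*$-algebra obtained by completing in the norm $\|a\|=\sup_\omega\|a_\omega\|$. Completing in $\|a\|+\sum_j\|\nabla_ja\|$ gives a Banach algebra $\mathcal B$, dense in $\mathcal A$, which [DL] denotes by $\mathcal C^1(\mathcal A)$. The definitions give
$$\tau(ab)=\tau(ba),\qquad \nabla(ab)=(\nabla a)b+a\nabla b,\qquad \tau(\nabla a)=0.$$
An element is *periodic* if it is a norm limit of finite-range elements that do not depend on $\omega$. A path is *regular* if it is continuous and piecewise $C^1$ with values in $\mathcal B$.

Let $Q$ be any topological space, and let $H:Q\to\mathcal A$ be continuous with self-adjoint values. Fix $E\in\mathbb R$ and put $Q_E=\{q:E\notin\sigma(H(q))\}$. A loop $\eta:[0,1]\to Q_E$ gives the Fermi projections $P(t)=1_{(-\infty,E)}(H(\eta(t)))$. If $H\circ\eta$ is regular, its polarization is
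$$\Delta\mathcal P(\eta)=i\int_0^1\tau\big(P[\dot P,\nabla P]\big)\,dt.$$

### Results

**Theorem 1.**

(a) There is a free homotopy invariant $\Delta\mathcal P_*(\eta)\in\mathbb R^d$ of continuous loops in $Q_E$ which equals $\Delta\mathcal P(\eta)$ whenever $H\circ\eta$ is regular. It defines a homomorphism on $\pi_1(Q_E,q)$ for every base point $q$.

(b) The value $\Delta\mathcal P_*(\eta)$ is unchanged when $H$ is replaced by $H+V$, where $V=V^*\in\mathcal A$ and $\|V\|<\min_t\operatorname{dist}\big(E,\sigma(H(\eta(t)))\big)$.

(c) The value lies in $\mathbb Z^d$ if $H$ is periodic, and hence for all perturbations of a periodic $H$ as in (b), whatever $\Omega$ is. It lies in $\mathbb Z^d$ for every $H$ if $\Omega=[0,1]^{\mathbb Z^d}$ with the shift action (the Anderson model).

The uniaxial strain model of graphene has $d=2$, $Q=[0,2]^2\times[-1,1]$, $E=0$ and
$$H(q)=\begin{pmatrix}q_3&\varpi\\ \varpi^*&-q_3\end{pmatrix},\qquad \varpi=1+q_1s_1+q_2s_2.$$

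**Theorem 2.** In this model, for $0<\varepsilon<1$, the loops
$$\eta_1(t)=(1+\varepsilon\cos t,\,0,\,-\varepsilon\sin t),\qquad \eta_2(t)=(0,\,1+\varepsilon\cos t,\,-\varepsilon\sin t),\qquad 0\le t\le2\pi,$$
form a basis of $H_1(Q_0)\cong\mathbb Z^2$. If $[\eta]=n_1[\eta_1]+n_2[\eta_2]$, then $\Delta\mathcal P_*(\eta)=(n_1,n_2)$.

Parts (a) and (c) of Theorem 1 are the main theorem of [DL] (Theorem 1.1 there). Part (b) and Theorem 2 are the other two theorems in its introduction. Two statements in [DL] need correction.

* The target $\mathbb Z^d$ is asserted there for arbitrary ergodic $(\Omega,T,\mu)$. In that generality it is false for every $d\ge2$. Part (c) covers the periodic, weakly perturbed and Anderson models discussed in [DL]. Section 4 gives a counterexample, a necessary and sufficient condition, and further cases of integrality.
* The group $\pi_1(Q_0)$ is free of rank two, and $\mathbb Z^2$ is its abelianization. This does not affect the polarization.

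### Previous proofs and what is new

For periodic systems, quantization is due to Thouless [T] and the polarization formula to King-Smith and Vanderbilt [KSV]; see [PST] for a rigorous derivation. With disorder, the known proofs follow two routes.

1. Schulz-Baldes and Teufel [ST] prove invariance under differentiable homotopies of projections and identify $\Delta\mathcal P$ with a noncommutative Chern number. De Nittis and Lein [DL] add smoothing arguments and the pairing of a cyclic cocycle with $K_0$. They assume that $Q$ is a manifold, that $H$ is $C^3$, and that the $C^1$ and continuous fundamental groups of $Q$ agree. The later treatment [DP], which includes continuum models, also differentiates along a homotopy and quotes integrality of Chern numbers.
2. Prodan and Schulz-Baldes [PS, §7.6] use the suspension isomorphism of $K$-theory to express $\Delta\mathcal P$ as a winding number of the adiabatic evolution. They find its range for contractible $\Omega$, also in a magnetic field, from the generators of the $K$-groups.

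Our proof rests on the identity
$$\boxed{\;\Delta\mathcal P=i\,\tau(W^{-1}\nabla W),\qquad W=P(t_N)\cdots P(t_1)P(t_0)+1-P(t_0),\;}\tag{1}$$
which is exact for every sufficiently fine partition. Since $W$ contains no time derivative, it varies continuously under homotopies that are merely continuous. It is multiplicative under concatenation. For graphene, four subintervals give $W=\operatorname{diag}(s_j/4,1)$ after a straight-line homotopy.

The ingredients have precedents. Products of projections are the discrete Berry phases, or Wilson loops, of band theory [KSV]. In the periodic case it is classical that a Chern number is the winding number of the determinant of a holonomy; see [MMP] for a recent account. Formula (1) is a finite counterpart of the formula in [PS].

What is new is the short direct proof of (1) in the disordered algebra, and the deduction of all three theorems of [DL] from it. The proof needs no $K$-theory, index theorem or Chern class. It also needs no differential equation for parallel transport, no variation of the polarization integral and no smoothing of homotopies. No result of the papers just cited is used.

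## 2. Proof of Theorem 1

We first recall why inverses stay in $\mathcal B$. If $x\in\mathcal B$ and $\|x\|<1$, then $\|\nabla_jx^n\|\le n\|x\|^{n-1}\|\nabla_jx\|$, so $\sum x^n$ converges in $\mathcal B$. If $a\in\mathcal B$ is invertible in $\mathcal A$, choose $b\in\mathcal B$ with $\|1-ab\|<1$. Then $a^{-1}=b(ab)^{-1}\in\mathcal B$.

The formula $P=\frac1{2\pi i}\oint(z-H)^{-1}dz$ now shows that the Fermi projection is continuous on $Q_E$, and that it is regular along regular paths of gapped Hamiltonians.

For a projection $P\in\mathcal B$, differentiating $P^2=P$ gives $\nabla P=P\nabla P+(\nabla P)P$ and $P(\nabla P)P=0$. Hence
$$[P,[P,\nabla P]]=\nabla P.\tag{2}$$

The following lemma is the algebraic form of the observation in [KSV] that the current is the time derivative of a Berry phase.

**Lemma 3.** Let $e\in\mathcal B$ be a projection, and let $u(t)$ be a regular path of invertibles such that $P=ueu^{-1}$ is a path of projections. Then
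$$\tau\big(P[\dot P,\nabla P]\big)=\frac d{dt}\,\tau(e\,u^{-1}\nabla u).$$

*Proof.* Put $K=\dot uu^{-1}$. Then $\dot P=[K,P]$ and $\frac d{dt}(u^{-1}\nabla u)=u^{-1}(\nabla K)u$. So the right side is $\tau(P\nabla K)=-\tau(K\nabla P)$. By cyclicity and (2), the left side is
$$\tau\big([K,P]\,[\nabla P,P]\big)=\tau\big(K\,[P,[\nabla P,P]]\big)=-\tau(K\nabla P).\qquad\square$$

Write $\mathcal A^\times$ and $\mathcal B^\times$ for the groups of invertible elements. The *winding number* of $a\in\mathcal B^\times$ is
$$\nu(a)=i\,\tau(a^{-1}\nabla a).$$
Its standard properties follow from the case $e=1$ of Lemma 3.

**Lemma 4.** The map $\nu$ extends to a locally constant homomorphism $\mathcal A^\times\to\mathbb R^d$.

*Proof.* The Leibniz rule and cyclicity give $\nu(ab)=\nu(a)+\nu(b)$. By Lemma 3 with $e=1$, $\nu$ is constant on line segments in $\mathcal B^\times$. An open ball contained in $\mathcal A^\times$ meets $\mathcal B$ in a dense convex subset, on which $\nu$ is therefore constant. This gives the extension, which is a homomorphism by density.

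Finally, $\nu(a^*a)=0$, because $a^*a$ is joined to $1$ by a segment of invertibles. Taking adjoints then gives $\overline{\nu(a)}=-\nu(a^*)=\nu(a)$. $\square$

Let $P:[0,1]\to\mathcal A$ be a continuous loop of projections. Call a partition $0=t_0\le\dots\le t_N=1$ *fine* if $\|P(t)-P(t')\|<1$ whenever $t,t'$ lie in the same interval $[t_k,t_{k+1}]$. Put
$$P_k=P(t_k),\qquad e=P_0=P_N,\qquad W=P_N\cdots P_0+1-e.$$

**Proposition 5.** For a fine partition, $W$ is invertible. If $P$ is also regular, then (1) holds.

*Proof.* For $t\in[t_k,t_{k+1}]$ take Kato's intertwiner [Ka, §I.4.6], without its normalizing factor:
$$R_k(t)=P(t)P_k+(1-P(t))(1-P_k)=1+(P(t)-P_k)(2P_k-1).$$
It is invertible, since $\|R_k(t)-1\|<1$. It satisfies $R_k(t_k)=1$ and $R_k(t)P_k=P(t)R_k(t)=P(t)P_k$.

Set $u(0)=1$ and $u(t)=R_k(t)u(t_k)$ on $[t_k,t_{k+1}]$. Induction on $k$ gives
$$u(t)\,e=P(t)\,u(t)=P(t)P_k\cdots P_0.$$
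Thus $U=u(1)$ commutes with $e$, and $W=Ue+1-e$ has the inverse $U^{-1}e+1-e$.

If $P$ is regular, so is $u$. Integrating Lemma 3 gives $\Delta\mathcal P=i\tau(eU^{-1}\nabla U)$. On the other hand, $\nabla W=(\nabla U)e+(U-1)\nabla e$, so
$$\tau(W^{-1}\nabla W)=\tau(eU^{-1}\nabla U)+\tau(c\,\nabla e),\qquad c=W^{-1}(U-1).$$
Since $c$ commutes with $e$, (2) gives $\tau(c\nabla e)=\tau([c,e]\,[e,\nabla e])=0$. $\square$

**Proof of (a).** Define $\Delta\mathcal P_*(\eta)=\nu(W)$ for any fine partition. Inserting a point into the partition does not change this value: sliding the new point to a neighbour $t_k$ moves $W$ continuously in $\mathcal A^\times$, and $P_k^2=P_k$. So the value does not depend on the partition. By Proposition 5 it equals $\Delta\mathcal P(\eta)$ in the regular case.

Given a homotopy of loops, uniform continuity provides one partition that is fine for all of them. Then $W$ moves continuously in $\mathcal A^\times$, so $\nu(W)$ is constant. Concatenating two loops with the same base point gives the product $W'W$, so their values add. $\square$

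**Proof of (b).** Apply (a) to the family $H(q)+\lambda V$ on $Q\times[0,1]$ and the homotopy $(\eta(t),\lambda)$. The bound on $\|V\|$ keeps the gap open. $\square$

**Proof of (c).** If $H$ is periodic, so is $W$. By Lemma 4 we may replace $W$ by a nearby periodic element of finite range. The Fourier transform turns it into a trigonometric polynomial $W:\mathbb T^d\to GL_r(\mathbb C)$, and
$$\nu_j(W)=i\int_{\mathbb T^d}\frac{\partial_{k_j}\det W(k)}{\det W(k)}\,\frac{dk}{(2\pi)^d}.$$
This is minus the ordinary winding number of $\det W$ around the $j$-th circle, so it is an integer.

Now let $\Omega=[0,1]^{\mathbb Z^d}$, and again take $W$ of finite range. Scaling $\omega\mapsto\lambda\omega$ commutes with the shift. Hence $(W_{\lambda\omega})_{\omega}$, $0\le\lambda\le1$, is a continuous path in $\mathcal A^\times$ from a periodic element to $W$. So $\nu(W)\in\mathbb Z^d$. $\square$

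This completes the proof of the main theorem.

## 3. Proof of Theorem 2

**Proposition 6.** Let $v\in\mathcal B$ be unitary and $0<\varepsilon<1$. The loop
$$H_v(t)=\begin{pmatrix}-\varepsilon\sin t&1+(1+\varepsilon\cos t)v\\ 1+(1+\varepsilon\cos t)v^*&\varepsilon\sin t\end{pmatrix}$$
is gapped at $0$ and has polarization $\nu(v)$.

*Proof.* We deform it to a fully dimerized pump, as in [AOP, Ch. 4]:
$$F(t)=\begin{pmatrix}-\sin t&h(t)\\ h(t)^*&\sin t\end{pmatrix},\qquad h(t)=\begin{cases}|\cos t|\,v,&\cos t\ge0,\\ |\cos t|,&\cos t\le0.\end{cases}$$
Every convex combination of $H_v(t)$ and $F(t)$ has the form $\left(\begin{smallmatrix}m&c\\c^*&-m\end{smallmatrix}\right)$ with $m\in\mathbb R$. Its square is $m^2+\operatorname{diag}(cc^*,c^*c)$. We have $m=0$ only at $t=0,\pi$ modulo $2\pi$. There $c=\alpha+\beta v$, with $\beta>\alpha\ge0$ at $t=0$ and $\alpha>\beta\ge0$ at $t=\pi$, so $c$ is invertible. Thus the gap stays open, and by Theorem 1(a) we may compute with $F$.

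Since $F^2=1$, its Fermi projection is $P=(1-F)/2$, and $\|\dot P\|=1/2$. The partition $\frac\pi2,\pi,\frac{3\pi}2,2\pi,\frac{5\pi}2$ of one period is therefore fine. It gives
$$P_0=P_4=\begin{pmatrix}1&0\\0&0\end{pmatrix},\quad P_1=\frac12\begin{pmatrix}1&-1\\-1&1\end{pmatrix},\quad P_2=\begin{pmatrix}0&0\\0&1\end{pmatrix},\quad P_3=\frac12\begin{pmatrix}1&-v\\-v^*&1\end{pmatrix}.$$
Hence $W=\operatorname{diag}(v/4,1)$ and $\nu(W)=\nu(v)$. $\square$

In the graphene model, $H\circ\eta_j=H_{s_j}$ and $\nu(s_j)=\mathbf e_j$. Therefore
$$\Delta\mathcal P(\eta_1)=(1,0),\qquad \Delta\mathcal P(\eta_2)=(0,1).$$
A homomorphism to an abelian group factors through $H_1$, so it remains to show that $\eta_1,\eta_2$ form a basis of $H_1(Q_0)$.

We have $H(q)^2=q_3^2+\varpi^*\varpi$. The symbol $1+q_1e^{-ik_1}+q_2e^{-ik_2}$ of $\varpi$ has no zero exactly when one of $1,q_1,q_2$ exceeds the sum of the other two. These three conditions define disjoint, convex, relatively open sets $G_0,G_1,G_2\subset[0,2]^2$. Let $G$ be their union. Then $Q_0$ is the union of the two open sets
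$$U_\pm=\{q\in Q:\pm q_3>0\}\cup\big(G\times[-1,1]\big).$$
Each is contractible, as one sees by first moving $q_3$ to $\pm1$. Their intersection is $G\times[-1,1]$. The Mayer–Vietoris sequence gives $H_1(Q_0)\cong\widetilde H_0(G)\cong\mathbb Z^2$ and sends $[\eta_j]$ to $\pm([G_j]-[G_0])$. These two classes form a basis. $\square$

The same cover shows that $Q_0$ is homotopy equivalent to two vertices joined by three edges [H, §4.G]. This is why $\pi_1(Q_0)$ is free of rank two.

## 4. Integrality for other disorder spaces

This section is not needed for Theorems 1 and 2. It examines how far the assertion $\Delta\mathcal P\in\mathbb Z^d$ extends.

**Theorem 7.** Fix $(\Omega,T,\mu)$ and allow all matrix sizes $r$.

(a) The polarizations of gapped loops are exactly the winding numbers of invertible elements. In particular, all polarizations are integral if and only if all winding numbers are.

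(b) They are integral if $\Omega=K^{\mathbb Z^d}$ with the shift action, for any compact $K$ and any invariant $\mu$. This includes Bernoulli disorder, where $\Omega$ is not contractible.

(c) They are integral if $d=1$ and $\mu$ is ergodic.

(d) For every $d\ge2$ and $p\in(0,1)$, some ergodic system carries a smooth gapped loop of finite-range Hamiltonians with polarization $(p,0,\dots,0)$.

*Proof of (a).* Every polarization has the form $\nu(W)$. Conversely, every winding number is $\nu(a)$ for some $a\in\mathcal B^\times$. The unitary $v=a(a^*a)^{-1/2}$ lies in $\mathcal B$ by the holomorphic functional calculus. Since $\nu$ vanishes on positive invertibles, $\nu(v)=\nu(a)$. Apply Proposition 6.

For (b) and (c) we use Kitaev's notion of the flow of a matrix [Ki, App. C]. By Lemma 4 it suffices to treat an invertible $a$ of finite range. Put
$$f_n(\omega)=\operatorname{tr}\big(a_\omega^{-1}(0,n)\,a_\omega(n,0)\big).$$
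These functions are continuous, and all but finitely many vanish. The definition of $\nu$ and the identities $a^{-1}a=aa^{-1}=1$ give
$$\nu(a)=\sum_n n\int f_n\,d\mu,\qquad \sum_nf_n=r=\sum_nf_n\circ T^n.\tag{3}$$

*Proof of (b).* Fix $j$ and a constant configuration $\kappa\in\Omega$. Let $c_m\omega$ agree with $\kappa$ at the sites with $x_j<m$, and with $\omega$ elsewhere. Put $g_n(m)=\int f_n\circ c_m\,d\mu$. By dominated convergence,
$$g_n(-\infty)=\int f_n\,d\mu,\qquad g_n(+\infty)=f_n(\kappa).$$
Since $T^nc_m=c_{m+n_j}T^n$, the second identity in (3) gives
$$\sum_n\big(g_n(m+n_j)-g_n(m)\big)=0.$$
Sum over $|m|\le M$ and let $M\to\infty$. The sums telescope, leaving
$$\nu_j(a)=\sum_nn_jf_n(\kappa)=\nu_j(a_\kappa).$$
The operator $a_\kappa$ is periodic and invertible, so this is an integer by the proof of Theorem 1(c).

*Proof of (c).* This case is known from index theory [PS]; here is a direct argument. Let $\chi$ be the projection onto the sites $x\ge0$. The operator $D_\omega=a_\omega^{-1}\chi a_\omega-\chi=a_\omega^{-1}[\chi,a_\omega]$ has finite rank. The finite-dimensional space $\operatorname{ran}D_\omega+\chi\operatorname{ran}D_\omega$ is invariant under the idempotents $\chi+D_\omega$ and $\chi$. So $\operatorname{Tr}D_\omega$ is the difference of their ranks on this space, which is an integer.

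Translating $\chi$ changes it by a finite-rank operator, which leaves the trace unchanged. Hence $\operatorname{Tr}D_\omega$ is $T$-invariant, and so almost surely constant. Finally,
$$\operatorname{Tr}D_\omega=\sum_{x,n}\big(\chi(x+n)-\chi(x)\big)f_n(T^{-x}\omega)$$
has mean $\nu(a)$ by (3).

*Proof of (d).* Let $\Omega=\{0,1\}^{\mathbb Z}$ carry the Bernoulli measure of parameter $p$, and let $(T^n\omega)_y=\omega_{y-n_2}$. This action of $\mathbb Z^d$ is ergodic. Let $b_\omega$ be multiplication by $x\mapsto\omega_{x_2}$ on $\ell^2(\mathbb Z^d)$. Then $b$ is a projection commuting with $s_1$, so $v=bs_1+1-b$ is unitary, and
$$\nu(v)=\tau(b)\,\mathbf e_1=p\,\mathbf e_1.$$
By Proposition 6 this is the polarization of $H_v$. $\square$

In the last example, a fraction $p$ of the lattice lines parallel to $\mathbf e_1$ pump one charge per cycle, and the others pump none. With $Q$ a circle, it satisfies every hypothesis of [DL]. So the target $\mathbb Z^d$ does require a restriction on the disorder, whereas homotopy invariance and the homomorphism property do not.
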